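\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the limit theorem for the partition into colonies
of a branching process with emigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin proved that, in a large branching population with rare migrations to
new sites, the rescaled sizes of the colonies converge in law to the atoms of
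a Poisson measure stopped at a first passage time. We give a short proof of
this theorem under the original assumptions. A sum over colonies is written as
the time integral of a bounded continuous function of a passage time, and the
result then follows by bounded convergence.
\end{abstract}

\section{Introduction}\label{sec1}

Picture a branching population in which some children, the homebodies, stay
where they were born, while each of the others, the migrants, settles at a site
where nobody has ever lived. Once the population has died out, we may group all
its members by site. This is the partition into colonies. If migrations are
read as neutral mutations, it is the allelic partition of the total population.

The structure of this partition was determined by Bertoin \cite{Be09}, who then
obtained its scaling limit for large populations with rare migrations
\cite[Theorem~2]{Be10}. The genealogy of the colonies, which we leave aside, is
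studied in the setting of neutral mutations in \cite{Be10a}, and further in
\cite{BR} and \cite{BFH}.

To our knowledge, the only complete proof of the limit theorem is the original
one. It derives a fixed-point equation for the cumulant of the discrete
partition, and a second such equation, with uniqueness, for the limit. It
passes from one to the other through a limit theorem for the size and the
number of migrants of a colony, and concludes by tightness. Normand \cite{No}
follows the same scheme for constrained migrations. A remark in
\cite[Section~5]{Be10} outlines, without the details, a second route. This goes
through the functional convergence of the cumulated colony sizes and numbers of
migrants, then the convergence of the jumps, and that of the number of colonies.

The purpose of this note is to give a proof (Theorem~\ref{T1}) that needs none
of these steps. Line up the individuals colony after colony on an interval
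$[0,\zeta]$, and let $D_s$ be the end of the colony that contains $s$. If
$f(0)=0$, then a colony of size $c$ contributes $f(c)=\int_0^c f'(r)\,\dd r$ to
each side of the identity
\begin{equation}\label{E0}
\sum_{\text{colonies}} f(\text{size})=\int_0^{\zeta} f'(D_s-s)\,\dd s .
\end{equation}
Both $\zeta$ and $D_s$ are first passage times of random walks. One elementary
lemma shows that they converge, and hence so does the integral.

The ingredients are known; the contribution here is their combination through
\eqref{E0}. The exploration colony by colony is that of \cite{Be09}, and extends
an idea of Harris \cite{Ha}. The computation \eqref{E0} is the one behind the
stationary law of the residual lifetime in renewal theory, and the use of $D_s$
to study limits of regenerative sets is classical; see \cite{FFM}. The closest
method is that of Aldous \cite[Lemma~7]{Al}, adapted to paths with jumps in
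\cite{CKG}, which matches the excursions of converging paths one by one. We
avoid this matching, but Lemma~\ref{L2}(i) below is a fixed-time form of his
condition that distinct excursions start from distinct levels. No result of the
papers just cited is assumed. We rely only on textbook facts about weak
convergence and L\'evy processes.

The plan is as follows. In Section~\ref{sec2}, we prove \eqref{E0} for the
discrete model. In Section~\ref{sec3}, we state the asymptotic regime and show
that the passage times converge. In Section~\ref{sec4}, we define the limiting
point measure and check that it also satisfies \eqref{E0}. The theorem is stated
and proved in Section~\ref{sec5}. Section~\ref{sec6}, which is not needed for
the theorem, recovers the integral equation for the cumulant of the limit.

\section{Preliminaries on colonies and residual sizes}\label{sec2}

Let $(\xi^\h,\xi^\m)$ be a random variable in $\Z_+^2$ which gives the numbers
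of homebody children and of migrant children of an individual. Distinct
individuals reproduce independently. We assume that $\xi^\h+\xi^\m$ has mean at
most $1$ and is not identically $1$, so that the total population is finite a.s.
The process starts from $b\ge1$ ancestors at distinct sites. If the colonies
have sizes $C_1,\ldots,C_\gamma$, we write
\[
\cP=\sum_{j=1}^{\gamma}\delta_{C_j}
\qquad\text{and}\qquad
\langle\cP,f\rangle=\sum_{j=1}^{\gamma}f(C_j).
\]
By a \emph{test function} we mean a function $f:[0,\infty)\to\R$ with $f(0)=0$
which has a bounded continuous derivative.

For a real-valued c\`adl\`ag path $w$ with $w_0=0$, and for $x,s\ge0$, set
\[
T_x(w)=\inf\{t\ge0: w_t<-x\},\qquad
I_s(w)=-\inf_{[0,s]}w,\qquad
D_s(w)=T_{I_s(w)}(w).
\]
Thus $D_s(w)$ is the first time at which $w$ goes strictly below its infimum on
$[0,s]$. It is at least $s$, and is nondecreasing in $s$.

Take i.i.d.\ copies $(\xi^\h_k,\xi^\m_k)$, $k\ge1$, of $(\xi^\h,\xi^\m)$, and
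define for real $t\ge0$
\[
S^\h_t=\sum_{1\le k\le t}(\xi^\h_k-1),\qquad
S^\m_t=\sum_{1\le k\le t}\xi^\m_k,\qquad
S_t=S^\h_t+S^\m_t .
\]

\begin{lemma}\label{L1}
The partition $\cP$ can be constructed as a function of $(S^\h,S^\m)$ in such a
way that, for every test function $f$,
\[
\langle\cP,f\rangle=\int_0^{T_{b-1}(S)}f'\bigl(D_s(S^\h)-s\bigr)\,\dd s .
\]
\end{lemma}

\begin{proof}
We build the population one individual at a time, as in
\cite[Section~2]{Be09}. Initially the $b$ ancestors are waiting. At step $k$ we
remove one waiting individual and give it $\xi^\h_k$ homebody children and
$\xi^\m_k$ migrant children, who start to wait. The individual is selected by a
fixed rule, from the current colony as long as this colony has a waiting member.
When it has none, every waiting individual is an ancestor or a migrant, and the
one selected opens a new colony. The selection depends only on the earlier
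steps, so the population has the required law.

After $k$ steps, $b+S_k$ individuals are waiting. The construction therefore
stops when $S$ first hits $-b$, that is, at time $T_{b-1}(S)$. Likewise, a colony
opened at step $i+1$ has $1+S^\h_k-S^\h_i$ waiting members after step $k$, until
this number vanishes. By induction, the $j$th colony is completed at time
$\tau_j=\min\{k:S^\h_k=-j\}$. Hence the intervals $[\tau_{j-1},\tau_j)$,
$1\le j\le\gamma$, have lengths $C_j$ and partition $[0,T_{b-1}(S))$. On the
$j$th interval we have $I_s(S^\h)=j-1$ and $D_s(S^\h)=\tau_j$, so its
contribution to the integral is
$\int_{\tau_{j-1}}^{\tau_j}f'(\tau_j-s)\,\dd s=f(C_j)$.
\end{proof}

\section{L\'evy processes and convergence of passage times}\label{sec3}

We now consider one such model for each integer $n\ge1$, with random walks
$S^{\h,n}$ and $S^{\m,n}$. The regime is that of \cite{Be10}. We are given
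numbers $\alpha(n)$ with $\alpha(n)/n\to\infty$, and a bivariate L\'evy process
$(X^\h,X^\m)$ with the following properties: $X^\h$ has infinite variation and
no negative jumps, $X^\m$ is a subordinator, and $X=X^\h+X^\m$ does not drift to
$+\infty$. The two coordinates may be dependent. We assume that for some $t>0$
there is the convergence in distribution
\begin{equation}\label{E1}
\bigl(X^{\h,n}_t,X^{\m,n}_t\bigr)
:=\frac1n\bigl(S^{\h,n}_{\alpha(n)t},S^{\m,n}_{\alpha(n)t}\bigr)
\ \Longrightarrow\ \bigl(X^\h_t,X^\m_t\bigr),
\end{equation}
and we put $X^n=X^{\h,n}+X^{\m,n}$.

A theorem of Skorohod states that if rescaled random walks in $\R^d$ converge in
law to a L\'evy process at one positive time, then they converge in law as
c\`adl\`ag processes for the $J_1$ topology \cite[Theorem~16.14]{Ka}. By
Skorohod's representation theorem \cite[Theorem~4.30]{Ka}, we may and shall work
on a probability space where
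\begin{equation}\label{E2}
(X^{\h,n},X^{\m,n})\longrightarrow(X^\h,X^\m)
\quad\text{a.s.\ for the $J_1$ topology.}
\end{equation}
Recall that $w^n\to w$ in this topology means that
$\lambda_n-\mathrm{Id}\to0$ and $w^n-w\circ\lambda_n\to0$ locally uniformly, for
some increasing bijections $\lambda_n$ of $[0,\infty)$. In particular,
\eqref{E2} gives $X^{\h,n}\to X^\h$ and $X^n\to X$. For real-valued paths, the
definition shows that
$\inf_{[s,t]}w^n=\inf_{[\lambda_n(s),\lambda_n(t)]}w+o(1)$, whence
\begin{equation}\label{E3}
\inf_{[s,t]}w^n\longrightarrow\inf_{[s,t]}w
\qquad\text{if $s\le t$ are continuity points of $w$.}
\end{equation}

We shall also use one classical fact from fluctuation theory. Let $L$ be a
L\'evy process with infinite variation and no negative jumps, which does not
drift to $+\infty$. Then
\begin{equation}\label{E4}
(T_x(L):x\ge0)\text{ is a finite subordinator, started from $0$, with zero
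drift.}
\end{equation}
Indeed, by \cite[Theorem~VII.1]{LP} it is a subordinator whose Laplace exponent
is the inverse function of $\psi(q)=\ln\E(\e^{-qL_1})$, and its drift vanishes
because $\psi(q)/q\to\infty$ as $q\to\infty$ \cite[Corollary~VII.5]{LP}. Since
there are no negative jumps, $L$ equals $-x$ at time $T_x(L)$. All this applies
to $L=X$, and also to $L=X^\h$ because $X^\h\le X$.

\begin{lemma}\label{L2}
Let $(L^n,L)$ stand for $(X^n,X)$ or for $(X^{\h,n},X^\h)$. Fix $s\ge0$, and let
$V\ge I_s(L)$ be a finite random variable which is measurable with respect to
$(L_u:u\le s)$.
\begin{enumerate}
\item[\textup{(i)}] Almost surely, $\inf_{[s,t]}L>-V$ whenever $s\le t<T_V(L)$.
\item[\textup{(ii)}] If $V_n\ge I_s(L^n)$ and $V_n\to V$ a.s., then
$T_{V_n}(L^n)\to T_V(L)$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process $L'=L_{s+\cdot}-L_s$ is a copy of $L$ which is independent of
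$x=V+L_s\ge0$, and $T_V(L)=s+T_x(L')$. We condition on $x$ and use \eqref{E4}.
If $x=0$, then $T_V(L)=s$ and there is nothing to prove. If $x>0$, then the
subordinator $T_\cdot(L')$ is a.s.\ continuous at $x$. So for $s\le t<T_V(L)$
there is some $y<x$ with $t-s<T_y(L')$, and then
$\inf_{[s,t]}L\ge L_s-y>-V$.

(ii) Almost surely, $L$ is continuous at $s$. Let $t>s$ be a continuity point of
$L$. By \eqref{E3},
\[
V_n+\inf_{[s,t]}L^n\longrightarrow V+\inf_{[s,t]}L .
\]
The limit is positive if $t<T_V(L)$, by (i), and negative if $t>T_V(L)$. As
$L^n\ge-V_n$ on $[0,s]$, for large $n$ we have $T_{V_n}(L^n)\ge t$ in the first
case and $s\le T_{V_n}(L^n)\le t$ in the second. This proves the claim, because
such points $t$ are dense in $(s,\infty)$.
\end{proof}

Suppose that the $n$th model has $a(n)\ge1$ ancestors, where $a(n)/n\to a>0$,
and write
\[
\zeta_n=T_{(a(n)-1)/n}(X^n),\qquad \zeta=T_a(X),\qquad
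D^n_s=D_s(X^{\h,n}),\qquad D_s=D_s(X^\h).
\]

\begin{corollary}\label{C1}
Almost surely, $\zeta_n\to\zeta$, and $D^n_s\to D_s$ for all but countably many
$s\ge0$.
\end{corollary}

\begin{proof}
For the first claim, apply Lemma~\ref{L2}(ii) to $X$ with $s=0$, $V=a$ and
$V_n=(a(n)-1)/n$. For the second, apply it to $X^\h$ with $s$ rational,
$V=I_s(X^\h)$ and $V_n=I_s(X^{\h,n})$; here $V_n\to V$ a.s.\ by \eqref{E3}. Since
$D^n$ and $D$ are nondecreasing, the convergence extends from the rationals to
all continuity points of $D$.
\end{proof}

\section{The limiting point measure}\label{sec4}

In this section we abbreviate
\[
I_t=I_t(X^\h),\qquad T_x=T_x(X^\h),\qquad Y_x=X^\m_{T_x},
\]
and we set $\sigma_a=\inf\{x\ge0:x-Y_x=a\}$. Because $X^\h_{T_x}=-x$, the process
$T$ is strictly increasing and
\begin{equation}\label{E5}
\{t\ge0:I_t\le x\}=[0,T_x].
\end{equation}
The first part of the next lemma serves to define the limit, and its proof
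follows that of \cite[Lemma~3]{Be10}. The second is a continuous analogue of
\cite[Corollary~1(i)]{Be09}.

\begin{lemma}\label{L3}
\textup{(i)} The process $(T,Y)$ is a bivariate subordinator, and it is the sum
of its jumps.

\textup{(ii)} Almost surely, $\sigma_a<\infty$ and $T_{\sigma_a}=\zeta$.
\end{lemma}

\begin{proof}
(i) Both coordinates start from $0$ and are nondecreasing and right-continuous.
Since $X^\h_{T_x}=-x$, the strong Markov property of $(X^\h,X^\m)$ at $T_x$ shows
that the increments are independent and stationary. By \eqref{E5}, the Stieltjes
measures $\dd T$ and $\dd Y$ are the images under $I$ of Lebesgue measure and of
$\dd X^\m$, respectively. The measure $\dd T$ is purely atomic by \eqref{E4}. So
is $\dd Y$, because $\dd X^\m$ is a multiple of Lebesgue measure plus a purely
atomic measure.

(ii) Put $\sigma=a+X^\m_\zeta$, so that
\[
X^\h_t+\sigma=(X_t+a)+(X^\m_\zeta-X^\m_t).
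\]
For $t\le\zeta$, both terms on the right are nonnegative. For $t>\zeta$, the
second is nonpositive, and the first is negative at times arbitrarily close to
$\zeta$. Hence $T_\sigma=\zeta$. Now $x-Y_x=-X_{T_x}$. This equals $a$ for
$x=\sigma$. For $x<\sigma$ we have $T_x<\zeta$, so it is less than $a$ by
Lemma~\ref{L2}(i) applied to $X$ with $s=0$ and $V=a$. Thus $\sigma_a=\sigma$.
\end{proof}

Let $\Lambda$ be the L\'evy measure of $(T,Y)$. The limit $\cM_a$ is defined in
\cite{Be10} from a Poisson measure on $(0,\infty)\times\R_+^2$ with intensity
$\dd x\otimes\Lambda$ and atoms $(x,\Delta^{(1)}_x,\Delta^{(2)}_x)$. It is the
point measure on $(0,\infty)$ of the nonzero marks $\Delta^{(1)}_x$ found up to
the first $x$ at which $x-\sum_{y\le x}\Delta^{(2)}_y=a$. By the L\'evy--It\^o
decomposition, the jumps $(x,\Delta T_x,\Delta Y_x)$ form such a Poisson measure,
and $\sum_{y\le x}\Delta Y_y=Y_x$ by Lemma~\ref{L3}(i). We may therefore take
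\[
\cM_a=\sum_{x\le\sigma_a:\ \Delta T_x>0}\delta_{\Delta T_x}.
\]

\begin{corollary}\label{C2}
Almost surely, for every test function $f$,
\[
\langle\cM_a,f\rangle=\int_0^{\zeta}f'(D_s-s)\,\dd s .
\]
\end{corollary}

\begin{proof}
By \eqref{E5}, the level set $\{s:I_s=x\}$ is an interval with length
$\Delta T_x$ and right endpoint $T_x$. On this interval $D_s=T_x$, so the
integral of $f'(D_s-s)$ over it is $f(\Delta T_x)$. By Lemma~\ref{L3}(ii), the
level sets with $x\le\sigma_a$ partition $[0,\zeta]$. By Lemma~\ref{L3}(i), those
of positive length already have total length
$\sum_{x\le\sigma_a}\Delta T_x=\zeta$. It remains to sum over them.
\end{proof}

\section{The limit law for partitions into colonies}\label{sec5}

Let $\tilde\cP_n$ be the partition into colonies of the $n$th model, with every
size divided by $\alpha(n)$. We construct it from $(X^{\h,n},X^{\m,n})$ as in
Lemma~\ref{L1}. Locally finite measures on $(0,\infty)$ are given the vague
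topology, which is generated by the integrals of continuous functions with
compact support in $(0,\infty)$. The first assertion below is
\cite[Theorem~2]{Be10}.

\begin{theorem}\label{T1}
In the regime \eqref{E1}, if $a(n)/n\to a>0$, then $\tilde\cP_n$ converges in
distribution to $\cM_a$. More precisely, under the coupling \eqref{E2}, the
finite measures $x\,\tilde\cP_n(\dd x)$ converge weakly to $x\,\cM_a(\dd x)$
almost surely.
\end{theorem}

\begin{proof}
Lemma~\ref{L1} after rescaling, Corollary~\ref{C1} with bounded convergence, and
Corollary~\ref{C2} show that almost surely, for every test function $f$,
\[
\langle\tilde\cP_n,f\rangle
=\int_0^{\zeta_n}f'(D^n_s-s)\,\dd s
\ \longrightarrow\
\int_0^{\zeta}f'(D_s-s)\,\dd s
=\langle\cM_a,f\rangle .
\]
Take $f(x)=x\e^{-qx}$ for $q\ge0$. The continuity theorem for Laplace transforms
then gives the second assertion. If $g$ is continuous with compact support in
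$(0,\infty)$, then so is $g(x)/x$. Hence $\tilde\cP_n\to\cM_a$ vaguely, almost
surely and therefore in distribution.
\end{proof}

\begin{remark}
The ranked sequences of atoms, completed by zeros, also converge a.s.\ in
$\ell^1$. Indeed, the theorem gives
$\tilde\cP_n((r,\infty))\to\cM_a((r,\infty))$ whenever $r>0$ is not an atom of
$\cM_a$, so the $j$th largest atom converges for every $j$. The sums $\zeta_n$ of
the atoms converge to the sum $\zeta$ of their limits, and Scheff\'e's lemma
applies.
\end{remark}

\section{The cumulant of the limit}\label{sec6}

The law of $\cM_a$ is characterized in \cite[Theorem~1]{Be10} by an integral
equation. We had no need for it, but it follows quickly from the usual
exponential martingale argument for one-sided passage times, as in the proof of
\cite[Theorem~VII.1]{LP}.

\begin{proposition}\label{P1}
Let $f:[0,\infty)\to\R_+$ be a Borel function which vanishes outside a compact
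subset of $(0,\infty)$, and set
\[
F(\lambda)=\int_{\R_+^2}\bigl(1-\e^{-f(x_1)-\lambda x_2}\bigr)\,
\Lambda(\dd x_1\,\dd x_2),\qquad\lambda\ge0 .
\]
Then $F$ has exactly one fixed point $\kappa(f)$, and
$\E(\exp(-\langle\cM_a,f\rangle))=\e^{-a\kappa(f)}$.
\end{proposition}

\begin{proof}
As the L\'evy measure of a subordinator, $\Lambda$ integrates
$1\wedge(x_1+x_2)$. By dominated convergence, $F$ is finite and continuous, and
$F(\lambda)/\lambda\to0$ as $\lambda\to\infty$. Since $F(0)\ge0$, a fixed point
exists. Let $\lambda$ be any fixed point. By Campbell's formula, the subordinator
$U_x=\lambda Y_x+\sum_{y\le x}f(\Delta T_y)$ satisfies
$\E(\e^{-U_x})=\e^{-xF(\lambda)}=\e^{-\lambda x}$. Thus $\exp(\lambda x-U_x)$ is a
martingale with mean $1$ in the filtration of $(T,Y)$. It is bounded by
$\e^{\lambda a}$ on $[0,\sigma_a]$, where $x-Y_x\le a$, and its value at
$\sigma_a$ is $\exp(\lambda a-\langle\cM_a,f\rangle)$. Optional stopping gives
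$\E(\exp(-\langle\cM_a,f\rangle))=\e^{-a\lambda}$. This identity also shows that
$\lambda$ is unique.
\end{proof}

\end{document}
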